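\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\pa{\partial}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\kk{{\mathbf k}}
\def\what{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[2d water waves with surface tension]{A short proof of global regularity for \\ 2d water waves with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Pusateri on global regularity for the two dimensional capillary water waves system, for small localized data without momentum conditions. The hypotheses and conclusions are those of the original theorem. We use neither paradifferential calculus nor holomorphic coordinates. The energy is the second variation of the Hamiltonian, evaluated on time derivatives of the solution. The sharp decay follows from the almost conservation of the mass in narrow frequency windows. Apart from its first two Taylor terms, the Dirichlet--Neumann operator enters through a single H\"older inequality.
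\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The capillary water waves system}
Consider an incompressible, irrotational, inviscid fluid filling the region $\{y<h(x,t)\}\subset\R^2$, with unit surface tension and no gravity. Let $\phi$ be the trace of the velocity potential on the interface, and let $G(h)$ be the Dirichlet--Neumann operator, multiplied by $\sqrt{1+h_x^2}$. The motion is governed by
\begin{equation}\label{CPW}
\pa_th=G(h)\phi,\qquad
\pa_t\phi=\frac{h_{xx}}{(1+h_x^2)^{3/2}}-\frac12\phi_x^2+\frac{(G(h)\phi+h_x\phi_x)^2}{2(1+h_x^2)}.
\end{equation}
By a classical computation of Zakharov \cite{Zak} (see also \cite{CraSul,LannesBook}), for Schwartz functions $h,\phi$ the two right-hand sides are $\delta\HH/\delta\phi$ and $-\delta\HH/\delta h$, where
\begin{equation}\label{Ham}
\HH=\frac12\int_\R\phi\,G(h)\phi\,dx+\int_\R\big(\sqrt{1+h_x^2}-1\big)\,dx.
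\end{equation}

Local solutions with surface tension were constructed by Beyer--G\"unther \cite{BG}, Ambrose--Masmoudi \cite{AM}, Coutand--Shkoller \cite{CS}, and Alazard--Burq--Zuily \cite{ABZ1}, among others. The long time theory began with gravity waves. Wu \cite{WuAG} proved almost global existence in two dimensions, and Germain--Masmoudi--Shatah \cite{GMS} and Wu \cite{Wu3D} proved global existence in three. The two dimensional global problem was solved by Ionescu--Pusateri \cite{IPgrav} and Alazard--Delort \cite{ADa,ADb}, and a simpler proof was given by Hunter, Ifrim and Tataru \cite{HIT,IT}.

For capillary waves, global existence in three dimensions is due to Germain--Masmoudi--Shatah \cite{GMSC}. In two dimensions it is due to Ifrim--Tataru \cite{IT2} and Ionescu--Pusateri \cite{IP}. The proof in \cite{IT2} is the shorter one, but its low frequency hypothesis amounts to a momentum condition. The memoir \cite{IP} needs no such condition, and it is the only proof we know of at that strength.

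\subsection{The main result}
Let $\mathcal C_0$ be the space of continuous functions vanishing at infinity, let $P_k$ be the Littlewood--Paley projections, and set $D=-i\pa_x$, $\langle t\rangle=1+|t|$,
\begin{equation*}
\|f\|_{\dot H^{N,b}}^2=\sum_{k\in\mathbb Z}(2^{2Nk}+2^{2bk})\|P_kf\|_{L^2}^2,\qquad
\|f\|_{\dot W^{N,b}}=\sum_{k\in\mathbb Z}(2^{Nk}+2^{bk})\|P_kf\|_{L^\infty}.
\end{equation*}
Our purpose is to give a simpler proof of the main theorem of \cite{IP}.

\begin{theorem}[Global regularity]\label{MainTheo}
Let $0<10^4p_1\le p_0\le10^{-10}$. Suppose that $h_0\in\mathcal C_0$ and
\begin{equation*}
\|h_0\|_{\dot H^{10,p_1+1/2}}+\|\phi_0\|_{\dot H^{19/2,p_1}}+\|x\pa_xh_0\|_{\dot H^{4,p_1+1/2}}+\|x\pa_x\phi_0\|_{\dot H^{7/2,p_1}}=\e_0,
\end{equation*}
with $\e_0$ sufficiently small. Then \eqref{CPW} has a unique solution
\begin{equation*}
(h,\phi)\in C\big([0,\infty):(\mathcal C_0\cap\dot H^{10,p_1+1/2})\times\dot H^{19/2,p_1}\big)
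\end{equation*}
with data $(h_0,\phi_0)$. If $S=\frac32t\pa_t+x\pa_x$ and $f\in\{|D|h,|D|^{1/2}\phi\}$, then for all $t\ge0$
\begin{equation*}
\langle t\rangle^{-p_0}\|f(t)\|_{\dot H^{9,p_1-1/2}}+\langle t\rangle^{-4p_0}\|Sf(t)\|_{\dot H^{3,p_1-1/2}}+\langle t\rangle^{1/2}\|f(t)\|_{\dot W^{5,-1/10}}\lesssim\e_0 .
\end{equation*}
\end{theorem}

\begin{remark}
The proof gives slightly more: both energy norms grow at most like $\langle t\rangle^{3p_1}$, and the decay holds in $\dot W^{6.1,-1/10}$. The memoir \cite{IP} also contains a separate theorem describing the logarithmic phase of the solution. We do not need that phase and do not reprove that theorem.
\end{remark}

\begin{remark}
The local theory is included in our argument. Besides textbook analysis, we take from the literature only Zakharov's identity above and the Craig--Sulem formulas \eqref{CS}.
\end{remark}

\subsection{Main ideas of the proof}
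In the variable $u=|D|h-i|D|^{1/2}\phi$ the system is
\begin{equation*}
\pa_tu=i|D|^{3/2}\,\nabla\HH(u).
\end{equation*}
We keep this form throughout.

\subsubsection{The Hamiltonian has order zero}
On functions localized to dyadic frequencies, the $n$-th Taylor coefficient of $\HH$ satisfies H\"older's inequality with constant $C^n$, for all exponents including $1$ and $\infty$. The proof is in Appendix \ref{secDN}. This fact replaces the paralinearization of $G(h)$ and the estimates of its remainders. We flatten the domain by a smoothing of $h$, as in \cite{Lannes,ABZ2}. Related scale invariant $L^\infty$ bounds for $G(h)$ were proved by Nguyen \cite{Ng}.

\subsubsection{Energy estimates}
Let $K=\nabla^2\HH(u)$. A solution of the linearized equation $\pa_tV=i|D|^{3/2}KV$ satisfies
\begin{equation*}
\frac d{dt}\langle KV,V\rangle=\langle(\pa_tK)V,V\rangle.
\end{equation*}
No derivative is lost, so there is no need for a good unknown or a symmetrizer. The functions $\pa_t^6u$ and $\pa_t^2Su$ solve this equation with source terms that lose no derivatives either. They control precisely the top norms in Theorem \ref{MainTheo}.

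The cubic terms in this identity gain half a derivative. For $t\approx T$ they are therefore harmless at frequencies above $T$. Below $T$ we integrate by parts in time. The resulting quintic terms lose half a derivative, which costs $T^{1/2}$, and they have an extra factor $T^{-1/2}$. Thus no cancellation has to be found in the quartic or higher terms.

Energies built from the Hamiltonian structure, and commutation with time derivatives, are known tools in the local theory; see Shatah--Zeng \cite{ShZ} and Coutand--Shkoller \cite{CS}. Applying Shatah's normal form \cite{Sh} to the energy rather than to the unknown is the idea of \cite{CKSTT,Delo,HITW,HIT,IP}; see also \cite{ADb}. The use of a single vector field $S$ comes from \cite{IPgrav}, and viewing $Su$ as a linearized wave comes from \cite{HIT,IT2}. Our time dependent low frequency weight is a variant of the one in \cite{IP}.

\subsubsection{Decay}
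As in \cite{HN,KP,IP}, the sharp decay reduces to a uniform bound on the Fourier transform of a profile. Only its modulus matters. The energy estimates make it H\"older continuous, so it suffices to control the mass of $u$ in a frequency window of width $t^{-c}$, with $c$ tiny. The derivative of this mass is symmetric in its arguments, and the symmetry removes the low frequency singularity of the normal form. What remains is a quartic form with imaginary symbol, whose leading part therefore vanishes. This replaces the analysis of cubic space-time resonances in \cite{IP} and the wave packet analysis in \cite{IT2}.

Frequency localized masses were used by Ifrim--Tataru \cite{ITcubic} for non-localized data. Replacing a multiplier by its value at the frequency that travels with speed $x/t$ is a device from \cite{ADa,IT,ITwp}.

\subsection{Organization}
Section \ref{prelim} fixes the notation. In Section \ref{secEq} we derive the scalar equation and state the bootstrap proposition. Its energy part is proved in Sections \ref{secEE} and \ref{secLow}, and its decay part in Sections \ref{secDecay} and \ref{secMass}. Section \ref{secEnd} completes the proof of Theorem \ref{MainTheo}.

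\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $p=p_1\le10^{-14}$. Implicit constants depend only on $p$. Fix an even smooth $\varphi:\R\to[0,1]$ that equals $1$ on $[-5/4,5/4]$ and is supported in $[-8/5,8/5]$. We set
\begin{gather*}
Q_\kappa=\varphi(D/\kappa),\quad P_k=Q_{2^k}-Q_{2^{k-1}},\quad f_k=P_kf,\quad k^+=\max(k,0),\quad k^-=\min(k,0),\\
\Lambda(\xi)=|\xi|^{3/2},\qquad A=i\Lambda(D),\qquad \LL=\pa_t-A,\qquad \langle f,g\rangle=\Re\int_\R f\,\overline g\,dx .
\end{gather*}
We write $\|\cdot\|_q$ for the $L^q$ norm, and we identify a symbol $m$ with the operator $m(D)$. For $T\ge1$ let
\begin{equation*}
m_T(\xi)=|\xi|^{-1+2p}(\xi^2+T^{-2})^{-2p}.
\end{equation*}
Then $m_T\le m_{2T}\le2^{4p}m_T$ and $m_T\le|\xi|^{-1-2p}$. Moreover $m_T\approx|\xi|^{-1-2p}$ for $|\xi|\gtrsim1/T$. Define
\begin{gather*}
\|f\|_{X^s_T}^2=\sum_km_T(2^{k^-})2^{2sk^+}\|f_k\|_2^2,\\
\|f\|_{W^s}=\sum_k2^{-k^-/10+sk^+}\|f_k\|_\infty,\qquad \|f\|_{W^s_*}=\sum_k2^{-k^-+sk^+}\|f_k\|_\infty .
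\end{gather*}
We abbreviate $X^s=X^s_1$ and $W=W^{6.1}$. For $s\ge0$ we have $X^s=\dot H^{s,p-1/2}$ and $W^s=\dot W^{s,-1/10}$. By Bernstein's inequality $X^7\subset W$. The weight $m_T$ is chosen so that, by Cauchy--Schwarz,
\begin{equation}\label{theta}
\sum_{k\le0}\theta(k)\|f_k\|_2\lesssim\|f\|_{X^s_T},\qquad\text{where}\quad\theta(k):=\min(2^{-k^-},T)^{1/2}.
\end{equation}

\subsection{Multilinear forms}
Multilinear always means multilinear over $\R$. With $[f]_+=f$ and $[f]_-=\overline f$, we write translation invariant forms as
\begin{equation*}
\Gamma(f^1,\dots,f^n)=\sum_{\iota\in\{+,-\}^n}\int_{\xi_1+\dots+\xi_n=0}\gamma_\iota(\xi)\prod_j\what{[f^j]_{\iota_j}}(\xi_j),
\end{equation*}
and we usually omit $\iota$ from the symbol. Replacing $f^j$ by $Af^j$ multiplies the symbol by $i\iota_j\Lambda(\xi_j)$. Replacing it by $mf^j$, with $m$ real, multiplies the symbol by $m(\iota_j\xi_j)$.

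The \emph{block} $\kk=(k_1,\dots,k_n)$ is the set where each $\xi_j$ lies in the support of the symbol of $P_{k_j}$. We put $\Gamma_\kk(f^1,\dots,f^n)=\Gamma(f^1_{k_1},\dots,f^n_{k_n})$. We write $\gamma\prec c$ on a block if $\gamma=\int e^{iy\cdot\xi}\,d\omega(y)$ there, for a measure $\omega$ on $\R^n$ of total variation $\lesssim c$. Such bounds can be multiplied. They imply H\"older's inequality for $\Gamma_\kk$ with constant $\lesssim c$, because the corresponding term of $\Gamma_\kk$ is a constant times
\begin{equation}\label{kernel}
\iint\prod_j[f^j_{k_j}]_{\iota_j}(x+y_j)\,dx\,d\omega(y).
\end{equation}

Now let $n=3$, and let $k_{\min},k_{\max}$ be the extreme values of the $k_j$. On a nonempty block the two largest $k_j$ differ by at most $5$. Take as coordinates the variable $\eta$ with the smallest $k_j$ and one other variable $\zeta$. We call $\gamma$ \emph{regular of size} $c$ if
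\begin{equation*}
|\pa_\eta^a\pa_\zeta^b\gamma|\lesssim_{a,b}c\,2^{-ak_{\min}-bk_{\max}}
\end{equation*}
on a slightly enlarged block. Then $\gamma\prec c$, and the measure can be chosen so that
\begin{equation}\label{moment}
\int\langle y\rangle^{1/4}\,d|\omega|\lesssim c\,(1+2^{-k_{\min}/4}).
\end{equation}

Let $\Omega=\sum_j\iota_j\Lambda(\xi_j)$. Call a block, with a choice of signs, \emph{near resonant} if $k_{\min}\le k_{\max}-10$ and the two high frequencies carry opposite signs $\iota_j$. Since $(a+b)^{3/2}-a^{3/2}-b^{3/2}\approx ab^{1/2}$ for $0<a\le b$, differentiation shows that
\begin{equation}\label{Omega}
\frac1\Omega\ \text{ is regular of size }\
\begin{cases}2^{-k_{\min}-k_{\max}/2}&\text{always},\\ 2^{-3k_{\max}/2}&\text{if the block is not near resonant}.\end{cases}
\end{equation}
In the near resonant case we use that, if $\iota_2=-\iota_3$,
\begin{equation}\label{comm}
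\iota_2\mu(\iota_2\xi_2)+\iota_3\mu(\iota_3\xi_3)=-\xi_1\int_0^1\mu'\big(\iota_2(\xi_2+\tau\xi_1)\big)\,d\tau .
\end{equation}
If $\Gamma$ has symbol $\gamma$, let $\Gamma^\sharp$ have symbol $\gamma/(i\Omega)$. Then
\begin{equation}\label{IBP}
\Gamma_\kk(f,g,g')=\frac d{dt}\Gamma^\sharp_\kk(f,g,g')-\Gamma^\sharp_\kk(\LL f,g,g')-\Gamma^\sharp_\kk(f,\LL g,g')-\Gamma^\sharp_\kk(f,g,\LL g').
\end{equation}

\subsection{A dispersive estimate}

\begin{lemma}\label{dispersive}
If $t>0$ and $\what g$ is supported where $|\xi|\approx2^k$, then
\begin{gather}
\|\what g\|_\infty+t^{1/2}2^{-k/4}\|e^{tA}g\|_\infty\lesssim\|\what g\|_2^{1/2}\|\pa\what g\|_2^{1/2},\label{disp1}\\
\|e^{tA}g\|_\infty\lesssim t^{-1/2}2^{k/4}\|\what g\|_\infty+t^{-3/4}2^{3k/8}\|\pa\what g\|_2.\label{disp2}
\end{gather}
\end{lemma}

\begin{proof}
The phase $\Psi=x\xi+t\Lambda(\xi)$ has $\Psi''\approx\tau:=t2^{-k/2}$. By van der Corput's lemma the left-hand side of \eqref{disp1} is $\lesssim\|g\|_1\lesssim\|g\|_2^{1/2}\|xg\|_2^{1/2}$.

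For \eqref{disp2}, work on one of the two intervals $\pm\xi\approx2^k$, and let $\xi_*$ minimize $|\Psi'|$ there. Then $|\Psi'|\gtrsim\tau|\xi-\xi_*|$. The region $|\xi-\xi_*|\le\tau^{-1/2}$ contributes $O(\tau^{-1/2}\|\what g\|_\infty)$. After one integration by parts, the rest contributes $O(\tau^{-1/2}\|\what g\|_\infty+\tau^{-3/4}\|\pa\what g\|_2)$.
\end{proof}

\section{The scalar equation and the main proposition}\label{secEq}

\subsection{The structure of the Hamiltonian}
Let $u=|D|h-i|D|^{1/2}\phi$. The next proposition is proved in Appendix \ref{secDN}.

\begin{proposition}\label{proH}
There are symmetric, translation invariant $n$-linear forms $H_n$, $n\ge3$, such that
\begin{equation*}
\HH=\frac12\|u\|_2^2+\sum_{n\ge3}H_n(u,\dots,u)
\end{equation*}
whenever $u\in X^9$ and $\|u\|_W$ is small. They have the following properties.

\begin{itemize}
\item[(i)] If $q_j\in[1,\infty]$ and $\sum1/q_j=1$, then
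\begin{equation*}
|H_n(f^1_{k_1},\dots,f^n_{k_n})|\le C^n\prod_j\|f^j_{k_j}\|_{q_j}.
\end{equation*}
The left-hand side vanishes if the block contains no point with $\sum\xi_j=0$.

\item[(ii)] $H_n(f^1(\lambda\,\cdot),\dots,f^n(\lambda\,\cdot))=\lambda^{-1}H_n(f^1,\dots,f^n)$ for $\lambda>0$.

\item[(iii)] The symbol $\sigma$ of $H_3$ is real, and regular of size $2^{(k_{\min}-k_{\max})/2}$.

\item[(iv)] The symbol of $H_4$ is real. With $g=|D|\phi$,
\begin{equation}\label{H4}
H_4(u,u,u,u)=\frac12\int\big[hg\,|D|(hg)-h^2g\,|D|g\big]\,dx-\frac18\int h_x^4\,dx.
\end{equation}
\end{itemize}
\end{proposition}

Define $F_n$ by $\langle F_n(f^1,\dots,f^{n-1}),g\rangle=H_n(f^1,\dots,f^{n-1},g)$.

\begin{lemma}\label{lemmulti}
For fixed $s$, and uniformly in $n\ge3$ and $T\ge1$,
\begin{align}
\|AF_n(f^1,\dots,f^{n-1})\|_{W_*^{s-3/2}}&\le C^n\prod_j\|f^j\|_{W^s},&&s>0,\label{mW}\\
\|AF_n(f^1,\dots,f^{n-1})\|_{X_T^{s-3/2}}&\le C^n\sum_i\|f^i\|_{X^s}\prod_{j\ne i}\|f^j\|_{W^0},&&s>0,\label{mtame}\\
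\|AF_n(g,f^2,\dots,f^{n-1})\|_{X_T^{s-3/2}}&\le C^n\|g\|_{X^s}\prod_j\|f^j\|_{W^{s+0.1}},&&s\ge0,\label{mX}\\
|H_n(g,g',f^3,\dots,f^n)|&\le C^n\|g\|_{X^0}\|g'\|_{X^0}\prod_j\|f^j\|_{W^{0.1}}.\label{mform}
\end{align}
The quadratic term loses only one derivative:
\begin{equation}\label{mquad}
\begin{aligned}
\|AF_3(f,f')\|_{W_*^{s-1}}&\lesssim\|f\|_{W^s}\|f'\|_{W^s},&&s\ge1/2,\\
\|AF_3(g,f)\|_{X_T^{s-1}}&\lesssim\|g\|_{X^s}\|f\|_{W^{s+0.6}},&&s\ge0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By duality, $P_kF_n$ satisfies H\"older's inequality on dyadic inputs. It vanishes unless $k\le\max k_j+O(\log n)$. When $k\le0$, the factor $2^{3k/2}$ coming from $A$ dominates the weights of $W_*$ and $X_T$, with a power to spare. When $k>0$, we obtain \eqref{mW} and \eqref{mtame} by moving the weight $2^{sk}$ to the input of highest frequency.

For \eqref{mX}, let $k'=\max_{j\ge2}k_j$. If $|k-k_1|\le5$ the bound is immediate. Otherwise $k,k_1\le k'+O(\log n)$. The sums over $k$ and $k_1$ then cost at most $C^n(1+k'^+)^22^{sk'^+}$, which is absorbed by the input of frequency $2^{k'}$. The same two cases prove \eqref{mform}.

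Finally, by (iii), the symbol of $AF_3$ is $\prec2^k2^{\min(k_1,k_2)/2}$. For $k>0$ we repeat the arguments, and put the last factor on the lower frequency input in the first line of \eqref{mquad}, and on $f$ in the second.
\end{proof}

For Schwartz functions, Zakharov's identity says that the right-hand sides in \eqref{CPW} are
\begin{equation}\label{rhs}
-|D|^{1/2}\,\Im\nabla\HH(u)\qquad\text{and}\qquad-|D|\,\Re\nabla\HH(u).
\end{equation}
By the proof of \eqref{mtame}, these expressions are continuous from $X^9$ to $H^8$ as long as $\|u\|_W$ is small. The first one equals $G(h)\phi$ on this whole set, by the variational definition of $G(h)$. The identity for the second one then extends by density. Hence \eqref{CPW} becomes
\begin{equation}\label{equ}
\pa_tu=A\nabla\HH(u)=Au+\sum_{n\ge3}n\,AF_n(u,\dots,u).
\end{equation}
The hypothesis of Theorem \ref{MainTheo} gives
\begin{equation}\label{data}
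\|u_0\|_{X^9}+\|x\pa_xu_0\|_{X^3}\lesssim\e_0.
\end{equation}

\subsection{Truncation and the main proposition}
So that all computations are legitimate, we work with a truncated equation. For $\kappa\ge1$ let $\HH^\kappa$ be obtained from $\HH$ by replacing each $H_n$, $n\ge3$, with $H_n(Q_\kappa\,\cdot,\dots,Q_\kappa\,\cdot)$. Consider
\begin{equation}\label{equk}
\pa_tu=A\nabla\HH^\kappa(u),\qquad u(0)=u_0,
\end{equation}
where $u_0$ satisfies \eqref{data} and $\what{u_0}$ is supported in $[-\kappa,\kappa]$. This is an analytic ODE in the space of functions in $X^0$ with spectrum in $[-4\kappa,4\kappa]$. Its solution continues as long as $\|u\|_W$ stays small.

Until the end of Section \ref{secMass}, $H_n$, $F_n$ and $\sigma$ denote the truncated objects. Properties (i) and (iii) and Lemma \ref{lemmulti} hold uniformly in $\kappa$. Let $K=\nabla^2\HH^\kappa(u)$, that is,
\begin{equation*}
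\langle Kg,g'\rangle=\langle g,g'\rangle+\sum_{n\ge3}n(n-1)H_n(g,g',u,\dots,u).
\end{equation*}
By (ii), $u(\lambda^{3/2}t,\lambda x)$ solves \eqref{equk} with $\lambda\kappa$ in place of $\kappa$. Its data are $C^1$ in $\lambda$, by \eqref{data}. Differentiating at $\lambda=1$ gives
\begin{equation}\label{eqS}
\pa_tSu=AK\,Su+e.
\end{equation}
Here $e$ is the sum of the terms $nAF_n(u,\dots,u)$ with one copy of $Q_\kappa$ replaced by $\widetilde Q=\kappa\pa_\kappa Q_\kappa$. The symbol of $\widetilde Q$ is supported where $|\xi|\approx\kappa$.

\begin{proposition}[Main bootstrap]\label{MainProp}
Let $\e_1=\e_0^{2/3}\ll1$. Suppose that $u$ solves \eqref{equk} on $[0,t_*]$, where $t_*\le\kappa-1$, and that $\|u(t)\|_W\le\e_1\langle t\rangle^{-1/2}$. Then, uniformly in $\kappa$ and $t_*$,
\begin{align}
\|u(t)\|_{X^9_{\langle t\rangle}}+\|Su(t)\|_{X^3_{\langle t\rangle}}&\lesssim\e_0\langle t\rangle^{3p},\label{concE}\\
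\|u(t)\|_W&\lesssim\e_0\langle t\rangle^{-1/2}.\label{concD}
\end{align}
\end{proposition}

\section{Energy estimates I: high frequencies}\label{secEE}

In this section and the next, $T\ge1$ is fixed and $I=[t_1,t_2]\subset[0,t_*]$ is an interval on which $T\le\langle t\rangle\le2T$. Let
\begin{equation*}
\delta=\e_1T^{-1/2},\qquad M=\|u\|_{X^9_T}+\|Su\|_{X^3_T},\qquad M_I=\sup_IM.
\end{equation*}
We treat $u$ and $Su$ together. The pair $(v,J)$ stands for $(u,6)$ or $(Su,2)$, and $e=0$ in the first case. We set
\begin{equation*}
s_j=\tfrac32(J-j),\qquad V=\pa_t^Jv,\qquad E_v=\langle KV,V\rangle .
\end{equation*}

\begin{proposition}\label{proEE}
We have $E_v=\|A^Jv\|_2^2+O(\delta M^2)$ and $|E_v(t_2)-E_v(t_1)|\lesssim\e_1M_I^2$.
\end{proposition}

\subsection{Time derivatives}

\begin{lemma}\label{lemtime}
On $I$ we have
\begin{gather}
\|\pa_t^ju\|_{W^{6.1-3j/2}}\lesssim\delta\quad(j\le4),\qquad\|\LL\pa_t^ju\|_{W_*^{4.6-3j/2}}\lesssim\delta^2\quad(j\le3),\label{tW}\\
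\|\pa_t^jv\|_{X_T^{s_j}}+\delta^{-1}\|\LL\pa_t^jv\|_{X_T^{s_j-3/2}}+T\delta^{-1}\|\pa_t^je\|_{X_T^{s_j}}\lesssim M\quad(j\le J).\label{tX}
\end{gather}
At frequencies $\lesssim T$, the operator $\LL$ costs only one derivative:
\begin{equation}\label{tref}
\begin{gathered}
\|Q_{2T}\LL\pa_t^ju\|_{W_*^{0.6}}\lesssim\delta^2\quad(j\le3),\\
\|Q_{2T}\LL\pa_t^jv\|_{X_T^{1/2}}\lesssim\delta M\quad(j<J),\qquad\|Q_{2T}\LL V\|_{X_T^{-1}}\lesssim\delta M.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$ and the identity $\pa_t^{j+1}=A\pa_t^j+\LL\pa_t^j$. By the Leibniz rule, $\LL\pa_t^ju$ is a sum of terms
\begin{equation*}
AF_n(\pa_t^{j_1}u,\dots,\pa_t^{j_{n-1}}u),\qquad j_1+\dots+j_{n-1}=j.
\end{equation*}
Their number is polynomial in $n$, so the sums over $n$ converge. Thus \eqref{tW} follows from \eqref{mW}.

Consider \eqref{tX} for $v=u$. For $j\le4$ we apply \eqref{mtame} with $s=s_j$. For $j\ge5$ we apply \eqref{mX} with $s=s_j$, taking for $g$ the factor with the most time derivatives. The other factors carry at most $\lfloor j/2\rfloor$ derivatives. They are $O(\delta)$ in $W^{3.1}$ if $j=5$ and in $W^{1.6}$ if $j=6$, which suffices.

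Next consider $\pa_t^je$ for $j\le2$, so that $s_j=3-3j/2$. The operator $\widetilde Q$ gains a factor $\kappa^{-1}\le T^{-1}$ at the price of one derivative. If it acts on the output we use \eqref{mtame} with $s=s_j+5/2$. If it acts on an input we take that input as $g$ in \eqref{mX}, with $s=s_j+3/2$. In both cases the bounds already proved for $u$ suffice. The rest of \eqref{tX} for $v=Su$ follows from \eqref{eqS} and \eqref{mX}, with the factor containing $S$ as $g$.

The second bound in \eqref{tref} is contained in \eqref{tX} if $j\le J-2$. In all other cases we repeat the above argument, using \eqref{mquad} for the terms with $n=3$. For the bounds in $X_T$, this requires $W^{2.1}$ for the second factor when $j=J-1$ and $W^{0.6}$ when $j=J$. Both are available. The terms with $n\ge4$ have an additional factor $\delta$. On the range of $Q_{2T}$ their missing half derivative costs $T^{1/2}$, and $\delta T^{1/2}\le1$.
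\end{proof}

\subsection{The cubic terms}
Call a block \emph{inner} if $T^{-1}\le2^{k_j}\le T$ for $j=1,2,3$, and \emph{outer} otherwise.

\begin{lemma}\label{lemcubic}
Let $s\in\{0,3/2\}$. Suppose that on $I$
\begin{align*}
\|f\|_{W_*^{1.6}}+T^{1/2}\|Q_{2T}\LL f\|_{W_*^{0.6}}&\lesssim\delta,\\
\|g\|_{X_T^s}+T^{1/2}\|Q_{2T}\LL g\|_{X_T^{s-1}}+\|g'\|_{X_T^{-s}}+T^{1/2}\|Q_{2T}\LL g'\|_{X_T^{-s-1}}&\lesssim M_I.
\end{align*}
Then $\big|\int_IH_3(f,g,g')\,dt\big|\lesssim\e_1M_I^2$.
\end{lemma}

\begin{proof}
Let $c(\kk)=2^{k_{\min}^+/2-k_{\max}^-}\,\theta(k_{\min})$. By (iii) and \eqref{Omega},
\begin{equation*}
\sigma\prec T^{-1/2}c(\kk)\ \text{ on outer blocks},\qquad
\sigma/\Omega\prec2^{-k_{\min}/2-k_{\max}}\le2^{-k_{\max}^+}c(\kk)\ \text{ on inner blocks}.
\end{equation*}
We estimate the outer blocks directly and apply \eqref{IBP} to the inner ones. There the factor $2^{-k_{\max}^+}$ pays for the derivative lost by $\LL$. It therefore suffices to prove, for arbitrary functions, that
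\begin{equation}\label{sum}
\sum_\kk c(\kk)\|f_{k_1}\|_\infty\|g_{k_2}\|_2\|g'_{k_3}\|_2\lesssim\|f\|_{W_*^{1.6}}\|g\|_{X_T^s}\|g'\|_{X_T^{-s}},
\end{equation}
the sum being over nonempty blocks. Indeed, the time integrals then contribute $O(T\cdot T^{-1/2}\delta M_I^2)$ and the boundary terms $O(\delta M_I^2)$.

If $k_1=k_{\min}$, then $|k_2-k_3|\le5$ and
\begin{equation*}
c(\kk)\lesssim2^{-k_1^-+k_1^+/2}\,2^{-k_2^-/2}\lesssim2^{-k_1^-+k_1^+/2}\,m_T(2^{k_2^-}).
\end{equation*}
So this part of \eqref{sum} follows from Cauchy--Schwarz. Otherwise $k_2,k_3\le k_1+5$ and $c(\kk)\le2^{-k_1^-}2^{k_2^+/2}\theta(k_2)\theta(k_3)$. By \eqref{theta}, the sums over $k_2$ and $k_3$ are then $\lesssim2^{-k_1^-+3k_1^+/2}\|g\|_{X_T^s}\|g'\|_{X_T^{-s}}$ for both values of $s$. This proves \eqref{sum}.
\end{proof}

\subsection{Proof of Proposition \ref{proEE}}
We have $V-A^Jv=\sum_{j<J}A^{J-1-j}\LL\pa_t^jv$, which is $O(\delta M)$ in $X^0$ by \eqref{tX}. Together with \eqref{mform} this proves the first claim.

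Differentiating \eqref{equk} or \eqref{eqS} in time gives
\begin{equation*}
\pa_tV=AKV+A\mathcal R+\pa_t^Je.
\end{equation*}
Here $\mathcal R$ is a sum of terms $F_n(g,f^2,\dots,f^{n-1})$, in which $g=\pa_t^jv$ with $j<J$, and each $f^i$ is $\pa_t^{j_i}u$ with $j_i\le3$. When $n=3$ we also have $j_2\ge1$. By \eqref{mX} with $s=3/2$, we get $\|A\mathcal R\|_{X^0}\lesssim\delta M$, and the terms with $n\ge4$ contribute only $O(\delta^2M)$. Since $\langle KV,AKV\rangle=0$,
\begin{equation}\label{dE}
\frac d{dt}E_v=\langle(\pa_tK)V,V\rangle+2\langle KV,A\mathcal R+\pa_t^Je\rangle .
\end{equation}
By \eqref{mform} and Lemma \ref{lemtime}, the right-hand side is $O(\e_1T^{-1}M^2)$ plus a finite linear combination of the cubic terms
\begin{equation*}
H_3(\pa_tu,V,V)\qquad\text{and}\qquad H_3(\pa_t^{j'}u,\pa_t^jv,AV),\quad1\le j'\le3,\ j<J.
\end{equation*}
For $1\le j'\le3$, the function $\pa_t^{j'}u=(A+\LL)\pa_t^{j'-1}u$ is $O(\delta)$ in $W_*^{1.6}$. So Lemma \ref{lemtime} allows us to apply Lemma \ref{lemcubic}, with $s=0$ to the first cubic term and $s=3/2$ to the others. \qed

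\begin{remark}\label{remJ7}
The proof of \eqref{tX} also works for $(v,J)=(u,7)$, with $M=\|u\|_{X^{10.5}}$ and with the spaces $X^s$ in place of $X^s_T$. For $j=5,6,7$ it requires the lower factors to be in $W^{3.1}$, $W^{1.6}$, $W^{0.1}$ respectively, which \eqref{tW} provides. The description of $\mathcal R$ is unchanged. Hence $E_u+\langle m_1u,u\rangle\approx M^2$, and by \eqref{dE} its derivative is $O(M^2)$. Gronwall's inequality gives, uniformly in $\kappa$,
\begin{equation}\label{persist}
\|u(t)\|_{X^{10.5}}\lesssim e^{Ct}\|u_0\|_{X^{10.5}}.
\end{equation}
\end{remark}

\section{Energy estimates II: low frequencies}\label{secLow}

\begin{proposition}\label{proLow}
For $v\in\{u,Su\}$, the quantity $\langle m_Tv,v\rangle$ changes by $O(\e_1M_I^2)$ between $t_1$ and $t_2$.
\end{proposition}

\begin{proof}
The symbol $\mu=\Lambda m_T$ is even and $|\pa^a\mu|\lesssim_a|\xi|^{1/2-2p-a}$. In particular $\|Am_Tv\|_{X^0}\lesssim M$. By \eqref{equk}, \eqref{eqS}, \eqref{mform} and \eqref{tX},
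\begin{equation*}
\frac d{dt}\langle m_Tv,v\rangle=c\,\Gamma(u,v,v)+O(\e_1T^{-1}M^2).
\end{equation*}
Here $c$ is a constant, and $\Gamma(f,g,g')=H_3(f,Am_Tg,g')+H_3(f,g,Am_Tg')$. The symbol of $\Gamma$ is $i\nu\sigma$, where
\begin{equation*}
\nu=\iota_2\mu(\xi_2)+\iota_3\mu(\xi_3)\prec2^{(1/2-2p)k_{\max}}.
\end{equation*}

On outer blocks $\nu\sigma\prec2^{k_{\min}/2-2pk_{\max}}\le T^{-1/2}2^{k_{\max}^+-2pk_{\max}^-}$. Since $|k_{\max}-\max(k_2,k_3)|\le5$, these blocks contribute $O(T^{-1/2}\delta M^2)$ at each time.

On the other hand, on every block
\begin{equation}\label{lowsym}
\nu\sigma/\Omega\prec2^{-(1/2+p)(k_2+k_3)}\,2^{-p|k_2-k_3|}.
\end{equation}
Indeed, if the block is not near resonant, then \eqref{Omega} gives the stronger bound $2^{-(1+2p)k_{\max}}$. If it is near resonant and $k_1=k_{\min}$, then \eqref{comm} gives $\nu\prec2^{k_1-(1/2+2p)k_{\max}}$, and the stronger bound holds again. In the remaining case $k_{\min}\in\{k_2,k_3\}$. Then \eqref{Omega} gives $2^{-k_{\min}/2-(1/2+2p)k_{\max}}$, which is \eqref{lowsym}.

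When $2^k\ge1/T$ we have $2^{-(1/2+p)k}\lesssim m_T(2^{k^-})^{1/2}$. So Schur's test yields
\begin{equation*}
\sum_{\kk\text{ inner}}|\Gamma^\sharp_\kk(f,g,g')|\lesssim\|f\|_{W^0}\|g\|_{X^0_T}\|g'\|_{X^0_T}.
\end{equation*}
We conclude by \eqref{IBP}, since $\|\LL u\|_{W^0}\lesssim\delta^2$ and $\|\LL v\|_{X_T^0}\lesssim\delta M$.
\end{proof}

\begin{proof}[Proof of \eqref{concE}]
Let $\mathcal E_T=\sum_{v\in\{u,Su\}}\big(E_v+\langle m_Tv,v\rangle\big)$. By Proposition \ref{proEE},
\begin{equation*}
\mathcal E_T\approx M^2,\qquad\sum_v\langle m_Tv,v\rangle\le(1+C\e_1)\mathcal E_T.
\end{equation*}
By Propositions \ref{proEE} and \ref{proLow}, $\mathcal E_T$ grows at most by a factor $1+C\e_1$ while $T\le\langle t\rangle\le2T$. At the end of this interval we pass to $\mathcal E_{2T}$. As $m_{2T}\le2^{4p}m_T$, this costs at most a factor $2^{4p}(1+C\e_1)$. Since $\mathcal E_1(0)\lesssim\e_0^2$, iteration over $T=1,2,4,\dots$ gives $M^2\lesssim\e_0^2T^{4p+C'\e_1}\le\e_0^2T^{6p}$.
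\end{proof}

\section{Decay estimates}\label{secDecay}

We now prove \eqref{concD}. For $t\le1$ it follows from \eqref{concE}, because $X^7\subset W$. So let $t\ge1$ and $T\approx t$. Then $\delta\approx\e_1t^{-1/2}$ and $M\lesssim\e_0t^{3p}$. We fix $\beta=10^{-12}$ and $a=10^{-10}$.

\subsection{The normal form and the profile}
Define a symmetric bilinear operator $B$, a new unknown $w$, and its profile $f$ by
\begin{equation*}
\langle B(g,g'),g''\rangle=3H_3^\sharp(g,g',Ag''),\qquad w=u+B(u,u),\qquad f=e^{-tA}w.
\end{equation*}
Testing against solutions of $\LL g''=0$ and using \eqref{IBP}, we find
\begin{equation}\label{eqw}
\LL w=2B(\LL u,u)+\sum_{n\ge4}nAF_n(u,\dots,u).
\end{equation}
By (iii) and \eqref{Omega}, for inputs at frequencies $2^{k_1},2^{k_2}$ and output at frequency $2^k$, the symbol of $B$ is
\begin{equation}\label{Bsym}
\prec2^{k/2}\,2^{-\min(k_1,k_2)/2},\qquad\text{and it vanishes unless }\max(k_1,k_2)\ge k-5.
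\end{equation}

\begin{lemma}\label{lemprof}
For all $k$,
\begin{equation}\label{Bbound}
\|P_kB(u,u)\|_2\lesssim\e_0t^{-1/4}2^{k/2-9k^+},\qquad\|P_kB(u,u)\|_\infty\lesssim\e_0t^{-3/4}2^{k/2-6.1k^+}.
\end{equation}
If $2^k\lesssim t^{1/2}$, then
\begin{equation}\label{fbound}
\|f_k\|_2\lesssim\e_0t^\beta2^{(1/2-p)k^--9k^+},\qquad2^k\|\pa_\xi\what{f_k}\|_2\lesssim\e_0t^\beta2^{(1/2-p)k^--3k^+}.
\end{equation}
\end{lemma}

\begin{proof}
Use Bernstein's inequality and \eqref{concE} for $2^j\le t^{-0.55}$, and the bootstrap assumption for the other $j$. This gives
\begin{equation}\label{Sigma}
\sum_j2^{-j/2}\|u_j\|_\infty\lesssim\e_1t^{-0.27}.
\end{equation}
With \eqref{Bsym} this proves \eqref{Bbound}, and hence the first bound in \eqref{fbound}.

For the second bound we use
\begin{equation*}
x\pa_xf=e^{-tA}\big(Sw-\tfrac32t\LL w\big),\qquad Sw=Su+2B(u,Su)+\widetilde B(u,u).
\end{equation*}
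The operator $\widetilde B=\kappa\pa_\kappa B$ appears because $B$ commutes with dilations except for the cutoffs. It satisfies \eqref{Bsym}, and hence \eqref{Bbound}. In $B(u,Su)$ we use \eqref{Sigma} when $u$ has the lower frequency. Otherwise we use $2^{-j/2}\|P_jSu\|_\infty\lesssim\|P_jSu\|_2$. Thus
\begin{equation*}
\|P_kB(u,Su)\|_2\lesssim\e_0t^{-1/4}2^{k/2-3k^+}+M^22^{k/2-9k^+}.
\end{equation*}

It remains to bound \eqref{eqw}. The sum over $n\ge4$ is $O(\delta^2M)$ in $X^{7.5}$, by \eqref{mtame}. In $B(\LL u,u)$, let $2^j$ be the lower of the two input frequencies. There are three cases.
\begin{itemize}
\item It belongs to $\LL u$. We put $\LL u$ in $W_*^0$ and $u$ in $X^9$.
\item It belongs to $u$ and $2^j\ge1/T$. By \eqref{theta}, $\sum2^{-j/2}\|u_j\|_2\lesssim M$. We put $\LL u$ in $W^{4.6}$.
\item It belongs to $u$ and $2^j<1/T$. By \eqref{theta}, $\sum2^{-j/2}\|u_j\|_\infty\lesssim T^{-1/2}M$. We put $\LL u$ in $X^{7.5}$.
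\end{itemize}
By Lemma \ref{lemtime} we obtain $\|P_kB(\LL u,u)\|_2\lesssim\e_0t^{-1+6p}2^{k/2-4.6k^+}$. Collecting these bounds gives $\|P_k(x\pa_xf)\|_2\lesssim\e_0t^\beta2^{(1/2-p)k^--3k^+}$ for $2^k\lesssim t^{1/2}$, which completes the proof.
\end{proof}

By \eqref{disp1} and \eqref{fbound}, for $2^k\lesssim t^{1/2}$,
\begin{equation}\label{crude}
\|\what{f_k}\|_\infty+t^{1/2}2^{-k/4}\|w_k\|_\infty\lesssim\e_0t^\beta2^{-pk^--6.5k^+}.
\end{equation}
The next lemma, proved in Section \ref{secMass}, removes the loss $t^\beta$.

\begin{lemma}\label{mainlem}
If $1\le t_1\le t_2\le\min(2t_1,t_*)$ and $|\xi_0|^{\pm1}\le2t_1^a$, then
\begin{equation*}
\big|\,|\what f(t_2,\xi_0)|^2-|\what f(t_1,\xi_0)|^2\big|\lesssim\e_0^2\,t_1^{-14a}.
\end{equation*}
\end{lemma}

\subsection{Proof of \eqref{concD}}
By Bernstein's inequality, the frequencies $2^k\ge t^{1/4}$ contribute to $\|u\|_W$ at most $O(M\sum2^{-2.4k})=O(\e_0t^{-1/2})$. For $2^k\le t^{1/4}$, the bound \eqref{Bbound} lets us replace $u$ by $w$, with an error $O(\e_0t^{-5/8})$. By \eqref{crude}, $w_k$ contributes $O(\e_0t^{-1/2+\beta}2^{-|k|/7})$. Since $\beta<a/7$, this settles the range $2^{|k|}\ge t^a$.

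Finally, suppose that $2^{|k|}\le t^a$, and let $\xi$ lie in the support of the symbol of $P_k$. Let $t_0\le t$ be the first time $\ge1$ at which $|\xi|^{\pm1}\le2t_0^a$. Then $t_0^a\approx2^{|k|}$ and $t_0^\beta\approx2^{|k|/100}$. We apply \eqref{crude} at time $t_0$, and Lemma \ref{mainlem} on successive dyadic intervals from $t_0$ to $t$. This gives
\begin{equation*}
|\what f(t,\xi)|\lesssim\e_02^{|k|/100}2^{-pk^--6.5k^+}+\e_02^{-7|k|}\lesssim\e_02^{-k^-/10-6.4k^+}.
\end{equation*}
By \eqref{disp2} and \eqref{fbound}, the contribution of $w_k$ to the $W$ norm is
\begin{equation*}
\lesssim\e_0t^{-1/2}2^{-|k|/20}+\e_0t^{-3/4+10a}.
\end{equation*}
Summing over $2^{|k|}\le t^a$ proves \eqref{concD}. \qed

\section{Proof of Lemma \ref{mainlem}}\label{secMass}

Let $T=t_1$ and $t\in[t_1,t_2]$. We use the three parameters
\begin{equation*}
N=T^a,\qquad r=N^{-40},\qquad R=N^{1000}=T^{10^{-7}}.
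\end{equation*}
We have $\delta=\e_1T^{-1/2}$ and $M^2\lesssim\e_0^2N$.

\subsection{The localized mass}
Let $m(\xi)=r^{-1}\chi((\xi-\xi_0)/r)$, where $\chi\ge0$ is smooth, is supported in $[-1/4,1/4]$, and has integral $1$. On the support of $m$ we have $1/(4N)\le|\xi|\le3N$. By \eqref{fbound} and \eqref{crude}, both $\|\what f\|_\infty$ and $\|\pa_\xi\what f\|_2$ are $O(\e_0N)$ there. Hence
\begin{equation*}
|\what f(t,\xi_0)|^2=\int m|\what w|^2\,d\xi+O(\e_0^2N^2r^{1/2})=2\pi\langle mu,u\rangle+O(\e_0^2N^{-18}),
\end{equation*}
where the last step uses \eqref{Bbound}. It suffices to show that $\langle mu,u\rangle$ changes by $O(\e_0^2N^{-14})$.

By \eqref{equk},
\begin{equation*}
\frac d{dt}\langle mu,u\rangle=-2\sum_{n\ge3}nH_n(u,\dots,u,Amu).
\end{equation*}
Write $3H_3(u,u,Amu)=\Gamma(u,u,u)$, where $\Gamma$ is the symmetric form with symbol $i\nu\sigma$ and
\begin{equation*}
\nu=\sum_{j=1}^3\iota_j\mu(\iota_j\xi_j),\qquad\mu=\Lambda m.
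\end{equation*}

Let $\|q\|_{\mathcal A}$ be the infimum of $\int\langle y\rangle^{1/4}d|\omega|$ over the measures $\omega$ that represent the symbol $q$ on the set under consideration. This norm is submultiplicative, and $\|\mu\|_{\mathcal A}+\|\mu'\|_{\mathcal A}\lesssim N^{3/2}r^{-9/4}\le N^{92}$. We claim that on every block
\begin{equation}\label{nosing}
\nu\sigma/\Omega\prec N^{100},\qquad\|\nu\sigma/\Omega\|_{\mathcal A}\lesssim N^{100}(1+2^{-k_{\min}/4}).
\end{equation}
Indeed, $\mu(0)=0$, so $\iota_j\mu(\iota_j\xi_j)=\xi_j\int_0^1\mu'(\tau\iota_j\xi_j)\,d\tau$. If the block is not near resonant, we use this for all three terms of $\nu$. If it is near resonant, we use it for the low frequency term, and \eqref{comm} for the other two. In both cases $\nu\sigma/\Omega$ is a sum of averages of $\mu'$, multiplied by regular symbols of size $2^{-k_{\max}/2}$. Also $\nu=0$ unless $2^{k_{\max}}\gtrsim1/N$. With \eqref{moment}, this proves \eqref{nosing}.

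In particular $|\Gamma^\sharp(g,g',g'')|\lesssim N^{100}\|g\|_{X^1}\|g'\|_{X^1}\|g''\|_{W^0}$. So $\Gamma^\sharp(u,u,u)=O(N^{100}\delta M^2)$, which is negligible. By \eqref{IBP} and Lemma \ref{lemmulti},
\begin{equation}\label{dmass}
\frac d{dt}\big[\langle mu,u\rangle+2\Gamma^\sharp(u,u,u)\big]=\mathcal Q(u)+O(N^{100}\delta^3M^2),
\end{equation}
where
\begin{equation*}
\mathcal Q(u)=18\,\Gamma^\sharp(AF_3(u,u),u,u)-8H_4(u,u,u,Amu).
\end{equation*}
The symbols of $\Gamma^\sharp$, $F_3$, $H_4$ and $m$ are real, and that of $A$ is imaginary. Therefore \emph{the real valued form $\mathcal Q$ has a purely imaginary symbol}.

\subsection{Removing extreme frequencies}
Let $g=(Q_R-Q_{1/R})u$. Its spectrum lies in $1/R\le|\xi|\le2R$. By Proposition \ref{proH}(i) and \eqref{nosing}, the quadrilinear form that defines $\mathcal Q$ satisfies H\"older's inequality on each block, with constant $\lesssim N^{100}\prod_j2^{3k_j^+/2}$. Here we have summed over the frequency $2^{k_0}$ of $AF_3$, using the factor $2^{3k_0/2}$. Since $\sum_k2^{2k^+}\|P_k(u-g)\|_2\lesssim R^{-1/3}M$, we obtain
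\begin{equation}\label{Qerr}
|\mathcal Q(u)-\mathcal Q(g)|\lesssim N^{100}R^{-1/3}\delta^2M^2.
\end{equation}

On the set $1/R\le|\xi_j|\le2R$, the symbol $q_\iota$ of $\mathcal Q$ satisfies $\|q_\iota\|_{\mathcal A}\lesssim R^9$. To see this, decompose the four frequencies dyadically. This gives $O((1+\log R)^4)$ pieces, and each cutoff costs $O(R^{1/4})$.
\begin{itemize}
\item For the first term of $\mathcal Q$, decompose also in $k_0$. By \eqref{moment} and \eqref{nosing}, each piece costs a further $O\big(N^{100}\sum_{2^{k_0}\lesssim R}2^{3k_0/2}(R+2^{-k_0})^{3/4}\big)=O(R^3)$.
\item By \eqref{H4}, each summand of the second term is a product of $\mu$, of powers of single frequencies with total size $O(R^3)$, and of at most one factor $|\xi_i+\xi_j|$. The last factor has $\mathcal A$ norm $\lesssim\sum_{2^k\lesssim R}2^k(1+2^{-k/4})\lesssim R$.
\end{itemize}

Represent $q_\iota$ by a measure on $\R^4$, which extends it to all $\xi\in\R^4$. Replace the extension by $i$ times its imaginary part, and multiply by $\varphi(10R(\xi_1+\dots+\xi_4))$. Neither operation changes $\mathcal Q(g)$. We obtain measures $\omega_\iota$ such that
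\begin{equation}\label{qext}
q_\iota(\xi)=\int e^{iy\cdot\xi}d\omega_\iota(y)\in i\R,\qquad q_\iota=0\ \text{ if }\Big|\sum_j\xi_j\Big|\ge\frac1R,\qquad\int\langle y\rangle^{1/4}d|\omega_\iota|\lesssim R^{10}.
\end{equation}

\subsection{The quartic term}
We show that near each point $x$ the function $g$ has essentially one frequency, namely the solution $\xi(x)$ of $\Lambda'(\xi)=-x/t$. Consider the self-adjoint operators $\mathsf P=\Lambda'(D)$ and $\mathsf X=-x/t$. We have
\begin{equation*}
t(\mathsf P-\mathsf X)\pa_xu=Su-\tfrac32t\LL u=O_{L^2}(T^{1/2}M).
\end{equation*}
Now $g=\psi_1(D)\pa_xu$, with $|\psi_1|+|\xi\psi_1'|\lesssim R$. Hence $\|(\mathsf P-\mathsf X)g\|_2\lesssim RT^{-1/2}M$. By Duhamel's formula and the identity $[x,e^{i\tau\mathsf P}]=-\tau\Lambda''(D)e^{i\tau\mathsf P}$,
\begin{equation}\label{PX}
\|(e^{is\mathsf P}-e^{is\mathsf X})g\|_2\le\Big|\int_0^s\|(\mathsf P-\mathsf X)e^{i\tau\mathsf P}g\|_2\,d\tau\Big|\lesssim\langle s\rangle^2RT^{-1/2}M.
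\end{equation}

Let $\psi(\xi)=\varphi(\xi/2R)-\varphi(2R\xi)$, which equals $1$ on the spectrum of $g$. For $y\in\R$ define $\chi_y$ by $\chi_y(\Lambda'(\xi))=e^{iy\xi}\psi(\xi)$. Then
\begin{equation*}
\chi_y(\mathsf P)g=g(\cdot+y),\qquad\int\langle s\rangle^2|\what{\chi_y}(s)|\,ds\lesssim\|\chi_y\|_{H^3}\lesssim R^2\langle y\rangle^3.
\end{equation*}
Integrate \eqref{PX} against $\what{\chi_y}$, and interpolate with the trivial bound $O(M)$. This gives
\begin{equation}\label{WKB}
\big\|g(x+y)-e^{iy\xi(x)}\psi(\xi(x))g(x)\big\|_{L^2_x}\lesssim M\min\big(1,R^3\langle y\rangle^3T^{-1/2}\big)\le MR\langle y\rangle^{1/4}T^{-1/24}.
\end{equation}

Write $\mathcal Q(g)$ as in \eqref{kernel}, and apply \eqref{WKB} to the four factors in turn. In each error term we put one further factor in $L^2$ and two in $L^\infty$. By \eqref{qext}, for a real normalizing constant $c$,
\begin{equation*}
\mathcal Q(g)=c\sum_\iota\int q_\iota\big(\iota_1\xi(x),\dots,\iota_4\xi(x)\big)\,\psi(\xi(x))^4\prod_j[g]_{\iota_j}(x)\,dx+O(R^{11}T^{-1/24}\delta^2M^2).
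\end{equation*}
On the support of $\psi$ we have $|\xi|\ge1/(2R)$. So the terms with $\sum_j\iota_j\ne0$ vanish, by \eqref{qext}. In the other terms $\prod_j[g]_{\iota_j}=|g|^4$, and the integral is purely imaginary. As $\mathcal Q(g)$ is real, it is bounded by the error term.

We now integrate \eqref{dmass} over $[t_1,t_2]$ and use \eqref{Qerr}. The change in $\langle mu,u\rangle$ is
\begin{equation*}
\lesssim\e_0^2N\big(N^{100}T^{-1/2}+N^{100}R^{-1/3}+R^{11}T^{-1/24}\big)\lesssim\e_0^2N^{-14}.
\end{equation*}
This proves Lemma \ref{mainlem}, and with it Proposition \ref{MainProp}. \qed

\section{Proof of Theorem \ref{MainTheo}}\label{secEnd}

It remains to remove the truncation. We follow the Bona--Smith scheme \cite{BS}, in the frequency envelope form described in \cite{ITprimer}.

\subsection{Differences}
Let $u,\widetilde u\in C([0,t_*]:X^9)$ be small in $W$ and solve \eqref{equk} with parameters $\kappa,\widetilde\kappa\in[1,\infty]$. The value $\infty$ stands for \eqref{equ}. The difference $d=u-\widetilde u$ satisfies
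\begin{equation*}
\pa_td=A\overline Kd+\widetilde e,\qquad\overline K=\int_0^1\nabla^2\HH^\kappa(\widetilde u+\tau d)\,d\tau,\qquad\widetilde e=A\big(\nabla\HH^\kappa-\nabla\HH^{\widetilde\kappa}\big)(\widetilde u).
\end{equation*}
Arguing as for $e$ in Lemma \ref{lemtime}, we get $\|\widetilde e\|_{X^0}\lesssim(\kappa^{-1}+\widetilde\kappa^{-1})\|\widetilde u\|_{X^9}$.

By \eqref{mform}, $\langle\overline Kd,d\rangle+\|Q_1d\|_{X^0}^2\approx\|d\|_{X^0}^2$. The first term has derivative $\langle(\pa_t\overline K)d,d\rangle+2\langle\overline Kd,\widetilde e\rangle$, which we bound by \eqref{mW} and \eqref{mform}. The derivative of the second is bounded by \eqref{mX}. Gronwall's inequality gives
\begin{equation}\label{diff}
\|d(t)\|_{X^0}\le C\big(\|d(0)\|_{X^0}+\kappa^{-1}+\widetilde\kappa^{-1}\big),
\end{equation}
where $C$ depends on $t_*$ and on the $X^9$ norm of $\widetilde u$.

\subsection{Existence}
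The data $u_0^n=Q_{2^n}u_0$, $n\ge0$, satisfy \eqref{data} uniformly in $n$. Let $\kappa\ge2^{n+1}$. By Proposition \ref{MainProp} and continuity, the solution of \eqref{equk} with data $u_0^n$ exists on $[0,\kappa-1]$ and satisfies \eqref{concE} and \eqref{concD}. By \eqref{diff}, \eqref{persist} and interpolation, these solutions converge in $X^9$ as $\kappa\to\infty$, locally uniformly in time. The limit $u^n$ is a global solution of \eqref{equ}.

Define a sequence in $\ell^2$ by
\begin{equation*}
c_n=2^{-n}\|u_0\|_{X^9}+\sum_{k\ge0}2^{-|n-k|}2^{9k}\|P_ku_0\|_2 .
\end{equation*}
On bounded time intervals, \eqref{diff} and \eqref{persist} give
\begin{equation*}
\|u^{n+1}-u^n\|_{X^0}\le C2^{-9n}c_n,\qquad\|u^{n+1}-u^n\|_{X^{10.5}}\le C2^{3n/2}c_n .
\end{equation*}
Hence $\|P_k(u^{n+1}-u^n)\|_{X^9}\le C2^{-|k-n|}c_n$. So $u^n$ converges in $X^9$, locally uniformly in time, to a solution $u\in C([0,\infty):X^9)$ of \eqref{equ}.

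At each time, $Su=x\pa_xu+\frac32t\pa_tu$ converges as a distribution in both limits. Thus \eqref{concE} and \eqref{concD} hold for $u$. They imply the bounds in the theorem, since $3p\le p_0$. Finally, set
\begin{equation*}
\phi=-|D|^{-1/2}\Im u,\qquad h(t)=h_0-\int_0^t|D|^{1/2}\Im\nabla\HH(u)\,ds.
\end{equation*}
The integrand is continuous with values in $H^8\subset\mathcal C_0$, and $|D|h=\Re u$. So $(h,\phi)$ lies in the required class, and by \eqref{rhs} it solves \eqref{CPW}.

\subsection{Uniqueness}
Any other solution in this class gives a continuous curve in $X^9\subset W$. Suppose it agrees with $u$ at some time. Then it is small in $W$ for a short time afterwards, and so solves \eqref{equ} there. By \eqref{diff} with $\kappa=\widetilde\kappa=\infty$, it agrees with $u$ on that interval. By continuity the two curves coincide for all $t\ge0$. Since $u$ determines $\phi$ and $h\in\mathcal C_0$, the theorem follows. \qed

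\appendix

\section{The Dirichlet--Neumann operator}\label{secDN}

We prove Proposition \ref{proH}. The second integral in \eqref{Ham} is a power series in $h_x=\pa_x|D|^{-1}\Re u$ with bounded coefficients. For its terms, (i) is H\"older's inequality. We turn to the first integral.

\subsection{The expansion}
Recall that $\int\phi\,G(h)\phi$ is the least Dirichlet integral of an extension of $\phi$ to the fluid domain. For $y<0$ let
\begin{equation*}
\rho=e^{y|D|}h,\qquad U_0=\nabla e^{y|D|}\phi .
\end{equation*}
Then $\nabla\rho$ and $U_0$ are linear in $u$. Moreover $\|\nabla\rho\|_\infty\lesssim\|u\|_W$ and $\|U_0\|_{L^2(y<0)}=\||D|^{1/2}\phi\|_2$. The map $(x,y)\mapsto(x,y+\rho)$ is bi-Lipschitz from the lower half plane onto the fluid domain. It turns the Dirichlet integral into $(\nabla\Phi,(1+\mathsf M)\nabla\Phi)$, where $(\cdot,\cdot)$ is the inner product of $L^2(y<0)$ and
\begin{equation*}
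\mathsf M=\begin{pmatrix}\rho_y&-\rho_x\\-\rho_x&(\rho_x^2-\rho_y)/(1+\rho_y)\end{pmatrix}.
\end{equation*}

Let $\Pi$ be the orthogonal projection onto gradients of functions that vanish on $y=0$. The gradient $U$ of the minimizer satisfies $\Pi(1+\mathsf M)U=0$, and $U-U_0$ lies in the range of $\Pi$. Since $\Pi U_0=0$, this means that $U=U_0-\Pi\mathsf MU$. Therefore
\begin{equation*}
\int\phi\,G(h)\phi=(U_0,(1+\mathsf M)U)=\||D|^{1/2}\phi\|_2^2+\sum_{j\ge0}\big(U_0,\mathsf M(-\Pi\mathsf M)^jU_0\big).
\end{equation*}
Expand $\mathsf M$ in powers of $\nabla\rho$. The part of degree $n\ge3$ is a sum of at most $C^n$ chains
\begin{equation}\label{chain}
\pm\big(U_0[f^1],\ r[f^3]\,\Theta_3\,r[f^4]\,\Theta_4\cdots\Theta_{n-1}\,r[f^n]\,U_0[f^2]\big),
\end{equation}
evaluated at $f^j=u$. Here $U_0[f]$ and $r[f]$ denote components of $U_0$ and of $\nabla\rho$, computed from $f$ in place of $u$. Each $\Theta_j$ is the identity or a matrix entry of $\Pi$.

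We define $H_n$ by adding the contribution of the second integral in \eqref{Ham} and symmetrizing. Property (ii) and the vanishing statement in (i) are clear. The chains are bounded when $f^1,f^2\in L^2$ and the other inputs are in $W^0$, so they are the sums of their dyadic pieces.

\subsection{The H\"older inequality}
For functions $g(x)$ and $U(x,y)$, and for $q\in[1,\infty]$, let
\begin{equation*}
|g|_{q,y}=\|g\|_q+\sup_{s\ne0}\frac{|y|^{1/4}}{|s|^{1/4}}\|g(\cdot+s)-g\|_q,\qquad
\|U\|_{Y^q}=\sup_{y<0}|y|^{1/2}\,|U(\cdot,y)|_{q,y}.
\end{equation*}
Then $|gg'|_{q,y}\le|g|_{q_1,y}|g'|_{q_2,y}$ whenever $1/q=1/q_1+1/q_2$.

If $f$ has frequency $2^k$, the Poisson kernel supplies a factor $e^{-c2^k|y|}$ on every $L^q$. Hence
\begin{equation}\label{pieces}
|r[f]|_{q,y}\lesssim\|f\|_q,\qquad\|U_0[f]\|_{Y^q}\lesssim\|f\|_q,\qquad\|U_0[f](\cdot,y)\|_q\lesssim2^{k/2}e^{-c2^k|y|}\|f\|_q .
\end{equation}

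We claim that $\Pi$ is bounded in the $Y^q$ norm, uniformly in $q\in[1,\infty]$. We have $\Pi=\nabla\Delta^{-1}\operatorname{div}$, where the Dirichlet Green's function, after a Fourier transform in $x$, is
\begin{equation*}
-\frac1{2|\xi|}\big(e^{-|\xi||y-y'|}-e^{-|\xi||y+y'|}\big).
\end{equation*}
Thus $\Pi=\operatorname{diag}(0,1)+\Pi'$. The entries of the kernel of $\Pi'$ are bounded combinations of $|\xi|e^{-|\xi||y\pm y'|}$ and $\xi e^{-|\xi||y\pm y'|}$.

Suppose that $\|U\|_{Y^q}\le1$. Then $\|P_kU(\cdot,y')\|_q\lesssim|y'|^{-1/2}\min(1,(2^k|y'|)^{-1/4})$. With $z=2^k|y|$, it follows that
\begin{equation*}
\begin{split}
\|P_k\Pi'U(\cdot,y)\|_q&\lesssim\int_{-\infty}^02^ke^{-c2^k|y-y'|}\,|y'|^{-1/2}\min\big(1,(2^k|y'|)^{-1/4}\big)\,dy'\\
&\lesssim2^{k/2}(1+z)^{-3/4}\le|y|^{-1/2}\min(z^{1/2},z^{-1/4}).
\end{split}
\end{equation*}
Summing over $k$ gives $\|\Pi'U(\cdot,y)\|_q\lesssim|y|^{-1/2}$. Summing with the factor $\min(1,2^k|s|)$ bounds the increment under translation by $s$ by $O(|y|^{-1/2}|s|^{1/4}|y|^{-1/4})$. This proves the claim.

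Now let the inputs $f^j$ in \eqref{chain} have frequencies $2^{k_j}$. By \eqref{pieces} and the claim, the second entry has $Y^q$ norm at most $C^n\prod_{j\ge2}\|f^j\|_{q_j}$, where $1/q=1-1/q_1$. Pairing it with the first entry, we bound the chain by
\begin{equation*}
C^n\prod_j\|f^j\|_{q_j}\int_{-\infty}^02^{k_1/2}e^{-c2^{k_1}|y|}|y|^{-1/2}\,dy\lesssim C^n\prod_j\|f^j\|_{q_j}.
\end{equation*}
This proves (i).

\subsection{The cubic and quartic terms}
By Craig--Sulem \cite{CraSul}, the Taylor expansion $G(h)=|D|+G_1+G_2+\cdots$ begins with
\begin{equation}\label{CS}
G_1=DhD-|D|h|D|,\qquad G_2=|D|h|D|h|D|-\tfrac12\big(D^2h^2|D|+|D|h^2D^2\big).
\end{equation}
This gives \eqref{H4}, and $H_3(u,u,u)=\frac12\int h\,(\phi_x^2-(|D|\phi)^2)\,dx$. Substitute
\begin{equation*}
h=\tfrac12|D|^{-1}(u+\overline u),\qquad\phi=\tfrac i2|D|^{-1/2}(u-\overline u).
\end{equation*}
Both forms are even in $\phi$ and in $\pa_x$, so their symbols are real. The symbol of $H_3$ is a real linear combination of
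\begin{equation*}
\frac{|\xi_2\xi_3|^{1/2}}{|\xi_1|}\,\mathbf 1_{\{\xi_2\xi_3>0\}}
\end{equation*}
and its permutations. The indicator is locally constant on each block. Where it does not vanish, $|\xi_1|=|\xi_2|+|\xi_3|$ is the largest frequency. Hence this symbol is regular of size $2^{(k_{\min}-k_{\max})/2}$, which proves (iii) and (iv). \qed

\end{document}
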